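\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcounter{cl}
\newenvironment{claim}{\stepcounter{cl}\par\medskip\noindent\underline{Claim \thecl:} }{\par}
\newenvironment{claimproof}{\par\noindent\underline{Proof of Claim \thecl:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\case}[1]{\par\smallskip\noindent\fbox{#1}\ }
\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\Dm}{\Diamond}

\title{Existentially Closed Polymodal Provability Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GLP_\Lambda$ be Japaridze's provability logic with modalities indexed by a linear order $\Lambda$. We show that the variety of $\GLP_\Lambda$-algebras has a model completion if every element of $\Lambda$, other than a greatest one, has an immediate successor, and that otherwise it has no model companion. We axiomatize the model completion by independent splitting and density axioms; for $n$ modalities there are $2n-1$ of them.
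\end{abstract}

\section{Introduction}

Uniform interpolation for a propositional logic often yields a model completion for its algebras. This happens for Heyting algebras \cite{Pit92,GZ97} and for diagonalizable algebras \cite{Shv93,GZ02}; general criteria can be found in \cite{GZ02,GMT17}. The resulting axioms form an infinite list, indexed by systems of equations, and say little about the models. Short axiomatizations were obtained by Darni\`ere and Junker \cite{DJ18} for the locally finite amalgamable varieties of Heyting algebras, and by Carai and Ghilardi \cite{CG17} for Brouwerian semilattices. Their idea is that finite extensions are built from minimal ones of two kinds, that each minimal extension is determined by a `signature' in the smaller algebra, and that `density' and `splitting' axioms suffice to realize all signatures. For related work on Heyting algebras see \cite{Dar18,Ye26}.

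Here we apply this idea to the algebras of the polymodal provability logic $\GLP$ \cite{Jap86,Ign93}, which are used in ordinal analysis \cite{Bek04}, and to their versions over an arbitrary linear order $\Lambda$ of modalities \cite{BFJ14}. We determine for which $\Lambda$ there is a model completion, and we axiomatize it whenever it exists. The closest earlier result is Shamkanov's uniform interpolation theorem for $\GLP$ \cite{Sha11}. In view of the criteria above, we do not claim bare existence as new when $\Lambda$ is finite or $\omega$. We know of no earlier explicit axiomatization with two or more modalities, and of no classification of the orders $\Lambda$. Our proofs do not use interpolation.

The main obstacle is that finite extensions are of no help: in a finite algebra, every modality except the lowest one is trivial. We replace them by extensions whose dual frames consist of finitely many sheets over the dual frame of the given algebra, and we reduce these to two kinds with two sheets each.

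\subsection{Statement of the main result}

Let $\Lambda$ be a nonempty linear order. A \emph{$\GLP_\Lambda$-algebra} is a Boolean algebra with unary operations $\Dm_k$, for $k\in\Lambda$, such that, writing $\Box_k=\neg\Dm_k\neg$,
\[
\begin{array}{ll}
\Dm_k0=0, & \Dm_k(a\vee b)=\Dm_ka\vee\Dm_kb,\\[2pt]
\Dm_ka=\Dm_k(a\wedge\neg\Dm_ka),\qquad & \Dm_ma\le\Dm_ka\le\Box_m\Dm_ka\quad\text{for }k<m.
\end{array}
\]
An element $a$ is \emph{$k$-closed} if $\Dm_ka\le a$, and \emph{$k$-open} if $a\le\Box_ka$. We put $\partial_ka=\Dm_ka\wedge\neg a$.

We call $\Lambda$ a \emph{successor order} if every $k\in\Lambda$ that is not the greatest element has an immediate successor $k^+$. All nonzero ordinals are successor orders in this sense, and so is $\mathbb Z$. If $k$ is the greatest element, $\Dm_{k^+}$ stands for the constant $0$ and $\Box_{k^+}$ for the constant $1$. For a successor order we consider the following axioms.

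\medskip\noindent\textbf{[Splitting$_k$]} Let $a\ne0$, and let $b_1,b_2$ be $k$-closed elements such that
\[
b_1\vee b_2=\partial_ka,\qquad b_i\le\Box_{k^+}(a\vee b_i)\ \ (i=1,2),\qquad b_1\wedge b_2\le\Box_{k^+}\neg a.
\]
Then $a$ is the join of two disjoint nonzero elements $a_1,a_2$ with $\partial_ka_1=b_1$ and $\partial_ka_2=b_2$.

\medskip\noindent\textbf{[Density$_k$]} ($k$ not the greatest element.) Let $d\le c$, where $d$ is $k$-closed and $c$ is $k^+$-open. Then some $b$ with $d\le b\le c$ is both $k$-closed and $k^+$-open.

\begin{theorem}\label{main}
Let $\Lambda$ be a nonempty linear order.
\begin{enumerate}
\item If $\Lambda$ is a successor order, a $\GLP_\Lambda$-algebra is existentially closed iff it satisfies all the Splitting and Density axioms. Together with the defining equations, these axioms eliminate quantifiers and form the model completion of the theory of $\GLP_\Lambda$-algebras.
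\item If $\Lambda$ is not a successor order, the theory of $\GLP_\Lambda$-algebras has no model companion.
\end{enumerate}
\end{theorem}

The axiomatization has the following further properties.

\begin{proposition}\label{further}
Let $\Lambda$ be a successor order.
\begin{enumerate}
\item None of the Splitting and Density axioms follows from the others and the defining equations.
\item The model completion is finitely axiomatizable over the defining equations iff $\Lambda$ is finite.
\item If $\Lambda$ is finite or $\omega$, the model completion is decidable.
\end{enumerate}
\end{proposition}

Section~\ref{s:prel} recalls duality and the model theory we need. Section~\ref{s:covers} introduces finite covers and derives from them a first characterization of the existentially closed algebras. Section~\ref{s:axioms} treats the Splitting and Density axioms in turn and proves part~1 of Theorem~\ref{main}. Section~\ref{s:prop} proves part~2 and Proposition~\ref{further}. It also shows that uniform interpolation, which is stated in \cite{BFJ14} for arbitrary $\Lambda$, fails unless $\Lambda$ is a successor order.

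\section{Preliminary Background}\label{s:prel}

From now on, \emph{algebra} means $\GLP_\Lambda$-algebra. We write $\mu_ka=a\wedge\neg\Dm_ka$. A \emph{partition of unity} is a finite family of pairwise disjoint elements, possibly zero, with join $1$.

\subsection{Duality}

\begin{definition}
A \emph{frame} is a set with binary relations $R_k$, for $k\in\Lambda$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item each $R_k$ is transitive;
\item if $k<m$ and $xR_my$, then $xR_ky$, and $x$ and $y$ have the same $R_k$-successors.
\end{enumerate}
\end{definition}

We use J\'onsson--Tarski duality \cite[Ch.~5]{BRV01}. An algebra $A$ is identified with the algebra of clopen subsets of its Stone space $X$. We put $xR_ky$ iff $y\in a$ implies $x\in\Dm_ka$ for all $a\in A$. Then $\Dm_ka$ is the set of points with an $R_k$-successor in $a$. If $k$ is the greatest element, $R_{k^+}$ is the empty relation.

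\begin{proposition}
$X$ is a frame, called the \emph{dual frame} of $A$. Moreover:
\begin{enumerate}[label=\textup{(F\arabic*)},start=3]
\item a point with an $R_k$-successor in $a\in A$ has one in $\mu_ka$, and $a\neq0$ implies $\mu_ka\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The L\"ob equation $\Dm_ka=\Dm_k\mu_ka$ implies $\Dm_k\Dm_ka\le\Dm_ka$ \cite[Ch.~1]{Boo93}, whence (F1). Let $k<m$ and $xR_my$. From $\Dm_ma\le\Dm_ka$ we get $xR_ky$, so every $R_k$-successor of $y$ is one of $x$. The converse inclusion follows from $\Dm_ka\le\Box_m\Dm_ka$. The first half of (F3) is the L\"ob equation. If $\mu_ka=0$, this equation gives $\Dm_ka=0$, so $a=\mu_ka=0$.
\end{proof}

\begin{remark}
For $k<m$ we have $\Box_ka\le\Box_ma$, so $k$-open elements are $m$-open. If $xR_my$, then $x$ and $y$ belong to the same elements of the form $\Dm_ka$, and $yR_ky$. By (F3), such a point $y$ is not isolated. Hence $\Dm_m=0$ in every finite algebra, unless $m$ is the least element of $\Lambda$.
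\end{remark}

\begin{example}\label{ex:Am}
For each $m\in\Lambda$ there is an algebra $A_m$ in which $\Dm_m\Dm_m1\ne0$ and $\Dm_j=0$ for all $j>m$. Indeed, the arithmetical soundness of $\GLP$ \cite{Jap86,Ign93} provides a $\GLP_\omega$-algebra with $\Dm_n\Dm_n1\neq0$ for all $n<\omega$. Finitely many equations mention only finitely many modalities. So, by compactness, there is an algebra over the order $\{j\in\Lambda\mid j\le m\}$ with $\Dm_m\Dm_m1\neq0$. Setting the remaining operations equal to $0$ respects the defining equations.
\end{example}

\subsection{Existentially closed algebras}

A model $L$ of a universal theory $\mathsf T$ is \emph{existentially closed} if every existential sentence with parameters in $L$ that is true in some model of $\mathsf T$ extending $L$ is true in $L$. The following facts are standard \cite[\S3.5]{CK90}.

\begin{proposition}\label{modeltheory}
Let $\mathsf T$ be a universal theory in a language with a constant.
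\begin{enumerate}
\item Every model of $\mathsf T$ embeds into an existentially closed one. If $\mathsf T$ has a model companion, its models are the existentially closed models of $\mathsf T$.
\item Let $\mathsf T^*\supseteq\mathsf T$ hold in all existentially closed models of $\mathsf T$. Suppose that, whenever $A$ is a common substructure of $B\models\mathsf T$ and $L\models\mathsf T^*$, every existential sentence over $A$ true in $B$ is true in $L$. Then $\mathsf T^*$ eliminates quantifiers and is the model completion of $\mathsf T$.
\end{enumerate}
\end{proposition}

\section{Finite covers}\label{s:covers}

This section describes the extensions that take over the role of the finite extensions in \cite{CG17}. They arise by giving each point of the dual frame a finite set of possible labels and making one copy of the point for each label.

\begin{definition}
A \emph{pattern} is a finite frame $T$; we denote its relations by $\prec_k$. A family $e=(e_t)_{t\in T}$ of elements of an algebra $A$ is \emph{$k$-stable} if
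\[
e_t\le\Box_k\bigvee\{e_s\mid t\prec_ks\}\qquad\text{for all }t\in T.
\]
It is a \emph{cover} of $A$ if it has join $1$ and is $k$-stable for every $k\in\Lambda$.
\end{definition}

\begin{proposition}\label{coverext}
Every cover $e$ of $A$ determines an extension $A[e]$ of $A$, containing a partition of unity $(z_t)_{t\in T}$, such that $z_t\le e_t$, $z_t\ne0$ whenever $e_t\neq0$, and
\begin{equation}\label{eq:diam}
\Dm_kz_s=\Dm_ke_s\wedge\bigvee\{z_t\mid t\prec_ks\}\qquad(k\in\Lambda,\ s\in T).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the dual frame of $A$ and let $Y=\{(x,t)\mid x\in e_t\}$. Put $(x,t)R_k(y,s)$ iff $xR_ky$ and $t\prec_ks$. Conditions (F1) and (F2) hold in both coordinates, so $Y$ is a frame. The projection $f:Y\to X$ is onto, and stability is the following \emph{lifting property}: if $(x,t)\in Y$ and $xR_ky$, then $(x,t)R_k(y,s)$ for some $(y,s)\in Y$.

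Let $A[e]$ be the Boolean algebra of all sets $\bigcup_sc_s\times\{s\}$ with $c_s\in A$ and $c_s\le e_s$. Put $z_t=e_t\times\{t\}$, and let $\Dm_k$ be the inverse image along $R_k$. Then
\[
\Dm_k(c_s\times\{s\})=f^{-1}(\Dm_kc_s)\cap\bigcup\{z_t\mid t\prec_ks\},
\]
so $A[e]$ is closed under $\Dm_k$. By surjectivity and the lifting property, $f^{-1}$ embeds $A$ into $A[e]$, and \eqref{eq:diam} follows.

All defining equations except L\"ob's follow from (F2) and the definition of $\Dm_k$. For L\"ob's, let $b=\bigcup_sc_s\times\{s\}$. By (F3), a point with an $R_k$-successor in $c_s\times\{s\}$ has one in $\mu_kc_s\times\{s\}$, and the latter has no $R_k$-successor in $c_s\times\{s\}$. Start from a point of $\Dm_kb$ and repeat this move as long as the current point is in $\Dm_kb$. By transitivity, no index $s$ is used twice. So we arrive at an $R_k$-successor of the initial point that lies in $\mu_kb$.
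\end{proof}

\begin{definition}
Let $e$ be a cover of $L$, and let $F\subseteq\Lambda$ be finite and nonempty. An \emph{$F$-section} of $e$ is a partition of unity $(z_t)_{t\in T}$ in $L$, with $z_t\le e_t$, such that for all $k\in F$ and $s,t\in T$:
\begin{enumerate}[label=(S\arabic*)]
\item $z_t\wedge\Dm_kz_s=0$ unless $t\prec_ks$;
\item $z_t\wedge\Dm_ke_s\le\Dm_kz_s$ if $t\prec_ks$ and $s\not\prec_ks$;
\item $z_s\neq0$ if $e_s\ne0$ and $s\not\prec_{\min F}s$.
\end{enumerate}
We say that $L$ \emph{has sections} if each cover of $L$ has an $F$-section for each such $F$.
\end{definition}

\begin{theorem}\label{transfer}
Let $\Lambda$ be a successor order, and let $A$ be a common subalgebra of $B$ and $L$. If $L$ has sections, then every existential sentence with parameters in $A$ that is true in $B$ is true in $L$.
\end{theorem}

The proof requires some notation and a lemma. Let $\varphi(\underline a,\underline u)$ be a quantifier-free formula that is true in $B$, with $\underline a$ in $A$ and $\underline u$ in $B$. We may assume $0\neq1$. Let $F\subseteq\Lambda$ be a finite nonempty set containing the indices that occur in $\varphi$. Let $\Phi$ be the finite Boolean subalgebra of $B$ generated by $\underline a$, $\underline u$ and the values of all subterms of $\varphi$, and let $\Sigma$ be its set of atoms. Each $\sigma\in\Sigma$ lies below a unique atom $\pi(\sigma)\in A$ of the Boolean algebra generated by $\underline a$.

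Let $Y$ be the dual frame of $B$. For $y\in Y$, let $\tau(y)\in\Sigma$ be the atom containing $y$, and put $S_k(y)=\{\tau(y')\mid yR_ky'\}$ for $k\in F$. The \emph{type} of $y$ is $t(y)=(\tau(y),(S_k(y))_{k\in F})$. Let $T$ be the finite set of types of points of $Y$. We write $\tau_t$ and $S_k(t)$ for the components of $t\in T$. For $m\in\Lambda$, define
\[
t\prec_ms\quad\text{iff}\quad
\begin{array}{l}
\text{for all $k\in F$ with $k\le m$: }\ \tau_s\in S_k(t)\text{ and }S_k(s)\subseteq S_k(t),\\
\text{and the inclusion is an equality when $k<m$.}
\end{array}
\]
These relations are transitive. The $\prec_m$-successors of $t$ depend only on the sets $S_k(t)$ with $k\le m$, which gives (F2). So $T$ is a pattern. For $k\in F$ and $\sigma\in S_k(t)$, put
\[
W_k(t,\sigma)=\{s\in T\mid t\prec_ks,\ s\not\prec_ks,\ \tau_s=\sigma\}.
\]
We shall use two facts.
\begin{enumerate}[label=(T\arabic*)]
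\item If $yR_my'$, then $t(y)\prec_mt(y')$.
\item If $k\in F$ and $\sigma\in S_k(y)$, then $y$ has an $R_k$-successor with type in $W_k(t(y),\sigma)$.
\end{enumerate}
The first follows from (F1) and (F2). For the second, choose a successor $y'\in\mu_k\sigma$ by (F3), and note that $\tau(y')=\sigma\notin S_k(y')$.

The next lemma amounts to an explicit computation of bisimulation quantifiers, in the spirit of \cite{Shv93,Vis96,Sha11}. The successors $k^+$ enter it even if they do not occur in $\varphi$.

\begin{lemma}\label{typescover}
There is a cover $(e_t)_{t\in T}$ of $A$ such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $e_t\le\pi(\tau_t)$, and $e_t$ contains every point of $Y$ of type $t$;
\item $e_t\le\Dm_k\bigvee\{e_s\mid s\in W_k(t,\sigma)\}$ for all $k\in F$ and $\sigma\in S_k(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F'$ consist of the elements of $F$ and their immediate successors. We treat the elements of $F'$ in decreasing order. Throughout, we keep a family $(g_t)$ in $A$ that satisfies (C1), is $m$-stable for every $m$ already treated, and satisfies (C2) for those treated $m$ that are in $F$. Initially $g_t=\pi(\tau_t)$.

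Let $k$ be the next element, and put $U_t=\{s\mid t\prec_ks\}$. If $s\in U_t$, then $U_s\subseteq U_t$, and the inclusion is proper if $s\not\prec_ks$. If $k\in F$, then $S_k(t)=\{\tau_s\mid s\in U_t\}$ by (T2), so $S_k(t)$ and the sets $W_k(t,\sigma)$ depend only on $U_t$. We can therefore define elements $w_U,h_U\in A$, for the sets $U=U_t$, by recursion on the size of $U$:
\begin{align*}
w_U&=\bigwedge_{\sigma\in S_k(t)}\Dm_k\bigvee_{s\in W_k(t,\sigma)}(g_s\wedge h_{U_s})\quad\text{if }k\in F,\qquad w_U=1\quad\text{if }k\notin F,\\
h_U&=w_U\wedge\Box_k\Bigl(\bigvee_{s\in U,\ U_s\ne U}(g_s\wedge h_{U_s})\ \vee\bigvee_{s\in U,\ U_s=U}(g_s\wedge w_U)\Bigr).
\end{align*}
Put $g'_t=g_t\wedge h_{U_t}$. We check the required properties in $Y$.

For (C1), we show by induction on the size of $U$ that every $y$ with $U_{t(y)}=U$ lies in $h_U$. By (T2) and the induction hypothesis, all such points lie in $w_U$. Now let $yR_ky'$ and $s=t(y')$. Then $s\in U$ by (T1), and $y'\in g_s$. If $U_s\ne U$, then $y'\in h_{U_s}$ by induction. If $U_s=U$, then $y'\in w_U$ by what we have just shown. Hence $y\in h_U$.

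If $k\in F$, condition (C2) at $k$ holds because $g'_t\le w_{U_t}$. For $k$-stability, let $x\in h_U$ and $xR_ky$. Either $y\in g'_s$ for some $s\in U$ with $U_s\ne U$, or $y\in g_s\wedge w_U$ for some $s\in U$ with $U_s=U$. In the second case, $y$ also lies in the $\Box_k$-term of $h_U$, by transitivity. So $y\in g'_s$ in both cases.

Next let $m>k$, $x\in g'_t$, $xR_my$, $t\prec_ms$ and $y\in g_s$. By (F2) in $T$, we have $U_s=U_t$. The element $h_{U_t}$ is a Boolean combination of elements of the form $\Dm_kc$, so it contains $y$, by (F2) in $Y$. Thus $y\in g'_s$. This shows that $m$-stability and (C2) at $m$ pass from $g$ to $g'$.

Let $e$ be the final family. By (C1) its join is $1$. It remains to check $m$-stability for $m\notin F'$. If $m<\min F$, then $\prec_m$ is the total relation and there is nothing to prove. Otherwise, let $k$ be the largest element of $F$ below $m$. Then $k^+<m$ and $k^+\notin F$, so $\prec_m$ coincides with $\prec_{k^+}$. Hence $m$-stability follows from $k^+$-stability.
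\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The cover $e$ of Lemma~\ref{typescover} is also a cover of $L$. Let $(z_t)$ be an $F$-section of it, and put
\[
h(\sigma)=\bigvee\{z_t\mid\tau_t=\sigma\}\qquad(\sigma\in\Sigma).
\]
These elements form a partition of unity. None of them is zero: for $k=\min F$, the type $s$ of a point of $\mu_k\sigma$ satisfies $s\not\prec_ks$ and $e_s\ne0$, so (S3) applies. Thus $h$ extends to a Boolean embedding $\Phi\to L$. Since $h(\sigma)\le\pi(\sigma)$ for all $\sigma$, this embedding fixes $\underline a$.

Let $k\in F$, and let $x\in z_t$ be a point of the dual frame of $L$. Then
\[
x\in\Dm_kh(\sigma)\quad\text{iff}\quad\sigma\in S_k(t).
\]
The implication from left to right is given by (S1), and the converse by (C2) and (S2). Suppose that $c$ and $\Dm_kc$ are both in $\Phi$. Looking at a point of $Y$ of type $t$, we see that $\tau_t\le\Dm_kc$ iff $\sigma\le c$ for some $\sigma\in S_k(t)$. Hence $x\in h(\Dm_kc)$ iff $x\in\Dm_kh(c)$, and so $h(\Dm_kc)=\Dm_kh(c)$.

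By induction on subterms, $h$ sends the value of each term of $\varphi$ at $(\underline a,\underline u)$ to its value at $(\underline a,h(\underline u))$. As $h$ is injective, $L\models\varphi(\underline a,h(\underline u))$.
\end{proof}

\begin{theorem}\label{intermediate}
Let $\Lambda$ be a successor order. An algebra $L$ is existentially closed iff it has sections.
\end{theorem}

\begin{proof}
If $L$ has sections, apply Theorem~\ref{transfer} with $A=L$. Conversely, the elements $z_t$ of $L[e]$ satisfy the finitely many quantifier-free conditions that define an $F$-section of $e$, by Proposition~\ref{coverext}.
\end{proof}

\emph{This characterization involves patterns of every size. The next section reduces it to two special covers for each modality, in which every point has at most two labels.}

\section{Axioms}\label{s:axioms}

Following \cite{CG17}, we describe the two special covers by their signatures. The definition makes sense for every linear order.

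\begin{definition}
Let $A$ be an algebra and $k\in\Lambda$.

A \emph{signature of the first kind} at level $k$ is a pair $(d,c)$ such that $d\le c$, $d$ is $k$-closed, and $c$ is $m$-open for all $m>k$. It is \emph{realized} by $b$ if $d\le b\le c$ and $b$ is $k$-closed and $m$-open for all $m>k$.

A \emph{signature of the second kind} at level $k$ is a triple $(a,b_1,b_2)$ such that $a\ne0$, the $b_i$ are $k$-closed, $b_1\vee b_2=\partial_ka$, and, for all $m>k$,
\[
b_i\le\Box_m(a\vee b_i)\ \ (i=1,2),\qquad b_1\wedge b_2\le\Box_m\neg a.
\]
It is \emph{realized} by $a_1,a_2$ if these are disjoint and nonzero, have join $a$, and satisfy $\partial_ka_i=b_i$.
\end{definition}

In a successor order, the conditions for all $m>k$ follow from those for $k^+$. Thus Density$_k$ and Splitting$_k$ say that all signatures at level $k$, of the first and of the second kind respectively, are realized.

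\subsection{Splitting axiom}

\begin{theorem}\label{splitnec}
For any $\Lambda$, every signature of the second kind in $A$ is realized in an extension $A[e]$. Hence, for a successor order, existentially closed algebras satisfy Splitting$_k$ for all $k$.
\end{theorem}

\begin{proof}
Let $(a,b_1,b_2)$ be a signature at level $k$. Let $T$ be the set of pairs $(i,\beta)$ with $i\in\{0,1,2\}$ and $\beta\subseteq\{1,2\}$. Let $\prec_m$ be total for $m<k$. For $m\ge k$, put
\[
(i,\beta)\prec_m(i',\beta')\quad\text{iff}\quad i'\in\beta\cup\{0\}\text{ and }\beta'\subseteq\beta,\text{ with }\beta'=\beta\text{ if }m>k.
\]
This is a pattern. We give labels to the points of the dual frame as follows:
\begin{itemize}
\item a point $x\notin a$ has the single label $(0,\{i\mid x\in b_i\})$;
\item a point of $a\wedge\Dm_ka$ has the labels $(1,\{1\})$ and $(2,\{2\})$;
\item a point of $\mu_ka$ has the labels $(1,\emptyset)$ and $(2,\emptyset)$.
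\end{itemize}
Let $e_t\in A$ be the set of points with label $t$. Note that the second component of a label of $x$ is nonempty iff $x\in\Dm_ka$.

Stability is trivial for $m<k$. Let $m\ge k$ and $xR_my$, and let $t=(j,\beta)$ be a label of $x$. We find a label $s$ of $y$ with $t\prec_ms$.

\case{If $y\in a$} then $\beta\ne\emptyset$. For any $i\in\beta$, the label $s$ of $y$ with first component $i$ satisfies $t\prec_ks$. Suppose $m>k$. Then $y\in\Dm_ka$ by (F2), so $s=(i,\{i\})$. Also $\beta$ is a singleton: this is clear if $x\in a$, and otherwise it follows from $b_1\wedge b_2\le\Box_m\neg a$. So $t\prec_ms$.

\case{If $y\notin a$} let $s=(0,\beta')$ be its label. If $\beta'=\emptyset$, then $\beta'\subseteq\beta$, and for $m>k$ equality holds by (F2). If $\beta'\neq\emptyset$, every $b_i$ containing $y$ contains $x$, so $x\notin a$ and $\beta'\subseteq\beta$. For $m>k$, equality follows from $b_i\le\Box_m(a\vee b_i)$.

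\smallskip
So $e$ is a cover. In $A[e]$, put $a_i=\bigvee_\beta z_{(i,\beta)}$ for $i=1,2$. These elements are disjoint and nonzero, and their join is $a$. By the definition of $\prec_k$ and the first case above, $\Dm_ka_i$ is the join of the $z_{(j,\beta)}$ with $i\in\beta$. Removing $a_i$ leaves those with $j=0$, whose join is $b_i$.
\end{proof}

For the rest of this section, $\Lambda$ is a successor order. We shall need to split an element into several pieces.

\begin{lemma}\label{multisplit}
Let $L$ satisfy Splitting$_k$. Let $a\neq0$, and let $b_1,\dots,b_r$ $(r\ge1)$ be $k$-closed elements with join $\partial_ka$ such that
\[
b_i\le\Box_{k^+}(a\vee b_i),\qquad b_i\wedge b_j\le\Box_{k^+}\neg a\quad(i\ne j).
\]
Then $a$ is the join of pairwise disjoint nonzero elements $a_1,\dots,a_r$ with $\partial_ka_i=b_i$.
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=1$ take $a_1=a$. For $r>1$, the triple $(a,b_1,b_2\vee\dots\vee b_r)$ is a signature. Let $a_1,a'$ realize it. A point of $b_i$, for $i\ge2$, has no $R_{k^+}$-successor in $a_1$: otherwise it would lie in $\partial_ka_1=b_1$, against $b_1\wedge b_i\le\Box_{k^+}\neg a$. So $b_i\le\Box_{k^+}(a'\vee b_i)$, and the induction hypothesis applies to $a'$ and $b_2,\dots,b_r$.
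\end{proof}

\subsection{Density axiom}

\begin{theorem}\label{densnec}
Every signature of the first kind in $A$ is realized in an extension $A[e]$. Hence existentially closed algebras satisfy all the Density axioms.
\end{theorem}

\begin{proof}
Let $(d,c)$ be a signature at level $k$. On $T=\{0,1\}$, let $\prec_m$ be the total relation for $m<k$, the order $\le$ for $m=k$, and equality for $m>k$. This is a pattern. Put $e_0=c$ and $e_1=\neg d$. These elements have join $1$; moreover $e_1$ is $m$-open for $m\ge k$ and $e_0$ is $m$-open for $m>k$. So $e$ is a cover. In $A[e]$ we have $d\le z_0\le c$. By \eqref{eq:diam}, $\Dm_kz_0\le z_0$, and $\Dm_mz_1\le z_1$ for $m>k$. Thus $z_0$ realizes the signature.
\end{proof}

\begin{theorem}\label{sections}
An algebra that satisfies all the Splitting and Density axioms has sections.
\end{theorem}

We construct a section by shrinking the cover, one modality at a time, starting from the lowest element of $F$. The following lemma performs one step.

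\begin{lemma}\label{onelevel}
Let $L$ satisfy the Splitting and Density axioms, and let $k\in\Lambda$. Let $(e_t)_{t\in T}$ be a family with join $1$ that is $m$-stable for all $m\ge k$. Then there are elements $e'_t\le e_t$ with join $1$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e'_t\wedge\Dm_ke'_s=0$ unless $t\prec_ks$;
\item if $s\not\prec_ks$, then $e'_s$ is disjoint from $e'_t$ for all $t\ne s$, it is nonzero if $e_s$ is, and $e'_t\wedge\Dm_ke_s\le\Dm_ke'_s$ for all $t\prec_ks$;
\item if $m>k$ and $t\prec_ms$, then $e'_t\le\Box_m(\neg e_s\vee e'_s)$.
\end{enumerate}
In particular, $(e'_t)$ is $m$-stable for all $m>k$.
\end{lemma}

\begin{proof}
The plan is to label each point of the dual frame of $L$ with a cluster of $T$. We cut the frame into finitely many layers and label them from the bottom up. Splitting provides differently labelled points with separate parts of the next layer. Inside each part, Density isolates a region that can receive the label imposed from below along $R_{k^+}$.

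We drop the index $k$ from $\Dm,\Box,\partial,\mu,R,\prec$, and write $R'$ and $\Box'$ for $R_{k^+}$ and $\Box_{k^+}$. We say that $x$ \emph{sees} $y$ if $xRy$. If $k$ is the greatest element, $R'$ is empty and the statement of Density$_k$ holds trivially with $b=d$.

\smallskip\noindent\emph{Clusters.} Two elements $s,t\in T$ are in the same \emph{cluster} if $s=t$ or $s\prec t\prec s$. Let $[t]$ be the cluster of $t$, and let $K$ be the set of clusters. The relation $\prec$ induces a transitive antisymmetric relation on $K$. A cluster $C$ is \emph{reflexive} if $C\prec C$; otherwise it is a singleton. Put $C^\uparrow=\{C'\mid C\prec C'\}$. An \emph{upset} is a set $U\subseteq K$ such that $C^\uparrow\subseteq U$ for all $C\in U$. Put $e_C=\bigvee_{t\in C}e_t$ and $e_U=\bigvee_{C\in U}e_C$.

For an upset $U$, there is at most one reflexive cluster $C$ with $C^\uparrow=U$. If it exists, we call it $U^\circ$, note that $U^\circ\in U$, and put $e^\circ_U=e_{U^\circ}$. Otherwise we put $e_U^\circ=0$. By (F2) in $T$,
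\begin{equation}\label{eq:circ}
t\prec_ms\text{ with }m>k\quad\text{implies}\quad[s]=([t]^\uparrow)^\circ.
\end{equation}
Stability at $k$ and at $k^+$ therefore gives
\begin{equation}\label{eq:stab}
e_C\le\Box e_{C^\uparrow},\qquad e_U\le\Box e_U,\qquad e_C\le\Box'e^\circ_{C^\uparrow},\qquad e^\circ_U\le\Box'e^\circ_U.
\end{equation}

A \emph{labelling} of $H\in L$ is a map $\lambda:H\to K$, with fibres in $L$, such that for all $x,y\in H$:
\begin{enumerate}[label=(L\arabic*)]
\item $x\in e_{\lambda(x)}$;
\item $xRy$ implies $\lambda(x)\prec\lambda(y)$;
\item $xR'y$ implies $\lambda(x)^\uparrow=\lambda(y)^\uparrow$.
\end{enumerate}

\noindent\emph{Layers.} Let $\Gamma$ consist of the elements $e_C$, for $C\in K$, and $\neg e_U$, for upsets $U$. For a point $x$, put $\rho(x)=\{c\in\Gamma\mid x\in\Dm c\}$. The \emph{layers} $D_1,\dots,D_r\in L$ are the nonempty fibres of $\rho$, listed so that the size of $\rho$ does not increase. Put $H_0=0$ and
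\[
H_i=D_1\vee\dots\vee D_i,\qquad M=\bigvee_{c\in\Gamma}\mu c,\qquad M_i=D_i\wedge M,\qquad G_i=D_i\wedge\neg M.
\]

\begin{claim}
(i) Each $H_i$ is $k$-closed, and $R'$-related points lie in the same layer. (ii) No point of $D_i$ sees a point of $M_i$. (iii) For each upset $U$, either $G_i\le e_U$ or $G_i\wedge e_U=0$.
\end{claim}
\begin{claimproof}
If $xRy$ then $\rho(x)\supseteq\rho(y)$, and if $xR'y$ then $\rho(x)=\rho(y)$. This gives (i). If $x$ sees $y\in\mu c$ with $c\in\Gamma$, then $c\in\rho(x)\setminus\rho(y)$, which gives (ii). For (iii), note that $e_U\le\Box e_U$ and $\Box e_U\wedge\neg e_U=\mu(\neg e_U)\le M$. So a point $x\notin M$ lies in $e_U$ iff $\neg e_U\notin\rho(x)$.
\end{claimproof}

\begin{claim}
Every labelling $\lambda$ of $H_{i-1}$ extends to $H_{i-1}\vee M_i$ in such a way that, for each cluster $C$ with $M_i\wedge e_C\ne0$, some point has label $C$, and every $x\in\Dm(M_i\wedge e_C)$ with $\lambda(x)\prec C$ sees such a point.
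\end{claim}
\begin{claimproof}
Cut $M_i$ into finitely many nonzero pieces, each of which is contained in or disjoint from every $e_C$. Fix a piece $a$. By Claim~1, $\partial a=\Dm a\le H_{i-1}$. For each cluster $C$ with $a\le e_C$, and there is at least one, put
\[
b_C=\{x\in\Dm a\mid\lambda(x)\prec C\}.
\]
These elements are $k$-closed by (L2). Their join is $\Dm a$: if $x$ sees $y\in a$, then $y\in e_C$ for some $C\in\lambda(x)^\uparrow$ by (L1) and \eqref{eq:stab}, and then $a\le e_C$. If $x\in b_C$ and $xR'y$, then $y\in\Dm a$ by (F2), and $y\in b_C$ by (L3); in particular $y\notin a$. So Lemma~\ref{multisplit} cuts $a$ into nonzero elements $a_C$ with $\Dm a_C=\partial a_C=b_C$. Give the label $C$ to the points of $a_C$, and do this for every piece.

Condition (L1) is clear. By Claim~1, the only new $R$-related pairs have $x\in H_{i-1}$ and $y\in a_C$ for some $a$ and $C$, and such pairs are not $R'$-related. For them $x\in b_C$, so (L2) holds. The last assertions follow from $a_C\ne0$ and $\Dm a_C=b_C$.
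\end{claimproof}

\begin{claim}
Every labelling $\lambda$ of $H_{i-1}\vee M_i$ extends to $H_i$.
\end{claim}
\begin{claimproof}
Write $G=G_i$ and assume $G\ne0$. By Claim~1, $\partial G\le H_{i-1}\vee M_i$. Let $\mathcal U$ be the set of upsets $U$ with $G\le e_U$; it contains $K$. For $U\in\mathcal U$, put
\[
b_U=\{x\in\partial G\wedge M_i\mid\lambda(x)^\uparrow=U\}\ \cup\ \{x\in\partial G\wedge H_{i-1}\mid\lambda(x)^\uparrow\supseteq U\}.
\]
We check the hypotheses of Lemma~\ref{multisplit}.

Suppose $x_0$ sees $x\in b_U$. Then $x_0\in H_{i-1}$ by Claim~1, $x_0\in\Dm G$ by transitivity, and $\lambda(x_0)^\uparrow\supseteq\lambda(x)^\uparrow\supseteq U$ by (L2). So $b_U$ is $k$-closed. Next, let $x\in\partial G$ and $U=\lambda(x)^\uparrow$. By \eqref{eq:stab}, $G$ meets $e_U$, so $U\in\mathcal U$ by Claim~1(iii), and $x\in b_U$. Thus the $b_U$ have join $\partial G$. Finally, let $x\in b_U$ and $xR'y$. There are two possibilities:
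\begin{itemize}
\item $x\in M_i$. Then $y\in G$ by Claim~1, and $y\in e^\circ_U$ by \eqref{eq:stab}. Moreover, $x$ belongs to no other $b_V$.
\item $x\in H_{i-1}$. Then $y\in H_{i-1}$ by Claim~1, $y\in\Dm G$ by (F2), and so $y\in b_U$ by (L3).
\end{itemize}
This gives the two remaining hypotheses. Hence $G$ is the disjoint join of elements $G_U$, for $U\in\mathcal U$, with $\partial G_U=b_U$.

The two possibilities, together with \eqref{eq:stab}, also show that $b_U\vee e^\circ_U$ is $k^+$-open. By Density$_k$ there is a $k$-closed and $k^+$-open element $v_U$ with
\[
b_U\le v_U\le b_U\vee e^\circ_U.
\]
Then $G_U\wedge v_U\le e^\circ_U$. We give the label $U^\circ$ to the points of $G_U\wedge v_U$; there are none if $U^\circ$ does not exist.

To label the rest of $G_U$, choose $V\subseteq U$ minimal in $\mathcal U$ under inclusion. As $G\neq0$, the set $V$ is nonempty. Choose $C_U\in V$ that is preceded by no other cluster of $V$. Then $V'=V\setminus\{C_U\}$ is an upset outside $\mathcal U$, so $G\wedge e_{V'}=0$ by Claim~1(iii). Hence $G\le e_{C_U}$. If $C_U$ is not reflexive, then $C_U^\uparrow\subseteq V'$ and $G\le\Box e_{V'}$, so no point of $G$ sees a point of $G$. We give the label $C_U$ to the points of $G_U\wedge\neg v_U$.

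Condition (L1) holds, and all labels on $G_U$ belong to $U$. By Claim~1, no point of $G$ sees a point of $H_{i-1}\vee M_i$. So it remains to consider pairs $xRy$ with $y\in G_U$. Then $x\in b_U$ or $x\in G_U$.

If $x\in b_U$, then $\lambda(y)\in U\subseteq\lambda(x)^\uparrow$, which is (L2). If moreover $xR'y$, then $x\in M_i$, so $\lambda(x)^\uparrow=U$. Also $y\in v_U$, because $v_U$ is $k^+$-open. So $\lambda(y)=U^\circ$ and (L3) holds.

If $x\in G_U\wedge v_U$, then $\lambda(x)^\uparrow=U$, which gives (L2). If $x\in G_U\wedge\neg v_U$, then $y\notin v_U$, because $v_U$ is $k$-closed. So both points have the label $C_U$, which is reflexive because $x$ sees $y$. Finally, if $x\in G_U$ and $xR'y$, then $x\in v_U$ iff $y\in v_U$, so the two labels agree and (L3) holds.
\end{claimproof}

Applying Claims~2 and~3 for $i=1,\dots,r$, we obtain a labelling $\lambda$ of $1$. Put
\[
e'_t=e_t\wedge\lambda^{-1}([t]).
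\]
The join of these elements is $1$ by (L1), and (a) follows from (L2).

If $s\not\prec s$, then $[s]=\{s\}$ and $e'_s=\lambda^{-1}([s])$, which is disjoint from the other $e'_t$. Since $\mu e_s\le M$, (F3) shows that $e_s$ meets some $M_i$ if it is nonzero, and that each point of $\Dm e_s$ lies in some $\Dm(M_i\wedge e_s)$. So the rest of (b) follows from Claim~2.

For (c), let $m>k$, $t\prec_ms$, $x\in e'_t$ and $xR_my$. Then $xR'y$, so (L2) and (L3) show that $\lambda(y)$ is reflexive and $\lambda(y)^\uparrow=[t]^\uparrow$. By \eqref{eq:circ}, $\lambda(y)=[s]$. Hence $y\in e_s$ implies $y\in e'_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
Let $e$ be a cover and $F=\{k_0<\dots<k_{n-1}\}$. Put $e^0=e$, and obtain $e^{i+1}$ from $e^i$ by Lemma~\ref{onelevel} at $k_i$. Choose any partition of unity $(z_t)$ with $z_t\le e^n_t$.

Condition (S1) follows from (a). Let $k=k_i$ and $s\not\prec_ks$. By (b), $e^{i+1}_s$ is disjoint from the other $e^{i+1}_t$, so $z_s=e^{i+1}_s$. For $i=0$ this gives (S3). For (S2), let $t\prec_ks$, $x\in z_t$, $xR_ky$ and $y\in e_s$. Applying (c) at $k_0,\dots,k_{i-1}$ in turn, we get $y\in e^i_s$. Then (b) gives $x\in\Dm_ke^{i+1}_s=\Dm_kz_s$.
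\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Existentially closed algebras satisfy the axioms by Theorems~\ref{splitnec} and~\ref{densnec}. The converse follows from Theorems~\ref{sections} and~\ref{intermediate}. By Theorems~\ref{sections} and~\ref{transfer}, the hypothesis of Proposition~\ref{modeltheory}(2) holds, and the remaining assertions follow.
\end{proof}

\section{Properties of existentially closed $\GLP_\Lambda$-algebras}\label{s:prop}

We first show that the existentially closed algebras do not form an elementary class when a successor is missing. The reason is that an equation involving only $\Dm_k$ can constrain all the higher modalities at once. Put
\[
\psi_k(u)=\Dm_ku\wedge\neg\Dm_k\Dm_ku.
\]

\begin{lemma}\label{psi}
Let $A$ be an algebra and $k\in\Lambda$.
\begin{enumerate}
\item $\psi_k(u)\wedge\Dm_m1=0$ for all $u\in A$ and $m>k$.
\item Suppose $\Dm_m=0$ for all $m>k$. If $0\ne a\le\Dm_k1$ and $a\wedge\Dm_ka=0$, then $a\le\psi_k(u)$ for some $u$ in an extension of $A$.
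\end{enumerate}
\end{lemma}

\begin{proof}
1. If $x\in\Dm_ku$ and $xR_my$, then $xR_ky$ and $y\in\Dm_ku$ by (F2). So $x\in\Dm_k\Dm_ku$.

2. By (F3), $\neg\Dm_k1=\mu_k1$ is nonzero and $\partial_k\mu_k1=\Dm_k1$. Hence $(\mu_k1,\ a\vee\Dm_ka,\ \Dm_k1)$ is a signature of the second kind at level $k$. Theorem~\ref{splitnec} gives $u\le\mu_k1$ in an extension with $\Dm_ku=\partial_ku=a\vee\Dm_ka$. Then $\Dm_k\Dm_ku=\Dm_ka$, which is disjoint from $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $k$ be such that $I=\{m\mid m>k\}$ is nonempty and has no least element. For $m\in I$, let $L_m$ be an existentially closed extension of the algebra $A_m$ of Example~\ref{ex:Am}, and put $a_m=\mu_k\Dm_m1$. Then
\[
0\ne a_m\le\Dm_m1\le\Dm_k1,\qquad a_m\wedge\Dm_ka_m=0.
\]
By Lemma~\ref{psi}(1), no $u\in L_m$ satisfies $a_m\le\psi_k(u)$.

Take an ultrafilter on $I$ that contains all the sets $\{m\in I\mid m<j\}$, for $j\in I$. Let $L$ be the ultraproduct of the $L_m$, and let $a\in L$ be the class of $(a_m)$. In $L$ we have $\Dm_j1=0$ for every $j>k$. By Lemma~\ref{psi}(2), the inequality $a\le\psi_k(u)$ has a solution in an extension of $L$. By \L o\'s's theorem it has none in $L$. So the existentially closed algebras are not closed under ultraproducts, and Proposition~\ref{modeltheory}(1) applies.
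\end{proof}

The same term shows that the statement of uniform interpolation in \cite{BFJ14} needs a restriction on $\Lambda$. This does not affect Shamkanov's theorem, which concerns $\Lambda=\omega$.

\begin{proposition}
If $\Lambda$ is not a successor order, $\GLP_\Lambda$ does not have uniform interpolation.
\end{proposition}

\begin{proof}
Let $k$ be as above. By Lemma~\ref{psi}(1), a uniform interpolant eliminating $u$ from $\psi_k(u)$ would be a closed term $\chi$ such that $\psi_k(u)\le\chi$ and $\chi\wedge\Dm_m1=0$, for all $m>k$, hold in every algebra. Choose $m>k$ smaller than every index above $k$ that occurs in $\chi$. Let $A'$ be $A_m$ with all the operations $\Dm_j$, for $j>k$, replaced by $0$. Then $\chi$ has the same value in $A_m$ and in $A'$. Lemma~\ref{psi}(2), applied to $A'$ and the element $a_m\in A_m$ defined above, gives $a_m\le\chi$. This contradicts $0\ne a_m\le\Dm_m1$ in $A_m$.
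\end{proof}

We turn to Proposition~\ref{further}, assuming again that $\Lambda$ is a successor order.

\begin{proposition}\label{indep}
For each Splitting or Density axiom $\alpha$, some algebra satisfies all the other axioms but not $\alpha$.
\end{proposition}

\begin{proof}
Let $k$ be the level of $\alpha$. An \emph{obstruction} in an algebra consists of a signature at level $k$ and some points of the dual frame, as follows.
\begin{itemize}
\item For Splitting$_k$: a signature $(a,b_1,b_2)$ and points with $x_0R_kx_iR_ky$ for $i=1,2$, where $y\in a$, $x_1\in b_1\wedge\neg b_2$ and $x_2\in b_2\wedge\neg b_1$.
\item For Density$_k$: a signature $(d,c)$ and points with $xR_{k^+}y$ and $yR_ky'R_ky$, where $x\in d$ and $y'\notin c$.
\end{itemize}
An algebra with an obstruction violates $\alpha$. In the first case, $y\in a_i$ would put both $x_1$ and $x_2$ in $\partial_ka_i=b_i$. In the second, an element realizing the signature would contain $x$, hence $y$, hence $y'$.

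To see that obstructions exist, use the cover $e_1=e_2=1$ over the pattern $\{1,2\}$ in which $\prec_m$ is total for $m\le k$ and is equality for $m>k$. For Splitting$_k$, choose points $x_0R_kxR_ky$ of $A_k$ with $x\in\mu_k\Dm_k1$ and $y\in\mu_k1$. An obstruction in $A_k[e]$ is given by
\[
a=\mu_k1,\qquad b_i=\Dm_k\Dm_k1\vee(\Dm_k1\wedge z_i),
\]
and the points $(x_0,1),(x,1),(x,2),(y,1)$. For Density$_k$, put $a=\mu_k\Dm_{k^+}1$ in $A_{k^+}$, and choose $x\in a$ and $xR_{k^+}y$. By (F2), $yR_ky$ and $y\notin\Dm_ka$. An obstruction in $A_{k^+}[e]$ is given by
\[
d=\Dm_ka\vee(a\wedge z_1),\qquad c=\Dm_ka\vee z_1,
\]
and the points $(x,1),(y,1),(y,2)$.

Name the signature by constants and the points, which are ultrafilters, by unary predicates. Algebras with an obstruction are then the models of a universal theory. Let $L$ be an existentially closed model of this theory. Consider a signature in $L$, at a level $j$, that belongs to an axiom other than $\alpha$. Let $e$ be the cover that realizes it in Theorem~\ref{splitnec} or~\ref{densnec}. It suffices to lift the points of the obstruction to the frame of $L[e]$, preserving the listed relations. Then $L[e]$ is a model extending $L$, so the signature is realized in $L$.

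\case{If $j>k$} the relation $\prec_k$ is total, so all lifts preserve $R_k$. For Density$_k$, use the lifting property for the pair $xR_{k^+}y$.

\case{If $j<k$} then, in both patterns, any two $\prec_k$-successors of the same label are $\prec_k$-related. Lift $x_0$, respectively $x$. Lift the other points as its $R_k$-successors, except that for Density$_k$ the point $y$ is lifted as an $R_{k^+}$-successor.

\case{If $j=k$} and $\alpha$ is Splitting$_k$, the cover comes from a signature $(d,c)$. Give the label $0$ to the points in $d$ and $1$ to the others. This preserves $R_k$, since $d$ is $k$-closed. If $\alpha$ is Density$_k$, the cover is that of Theorem~\ref{splitnec}. Lift the path $xR_{k^+}yR_ky'R_ky$ step by step. Two distinct labels of one point are never $\prec_k$-related in this cover, so the two lifts of $y$ coincide by transitivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{further}]
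Part 1 is Proposition~\ref{indep}. If finitely many sentences axiomatize the model completion over the defining equations, then by compactness finitely many of our axioms do. So part 2 follows from part 1.

For part 3, the theory is recursively axiomatized and eliminates quantifiers, so the elimination can be carried out effectively by searching for proofs. A quantifier-free sentence holds in all existentially closed algebras iff it holds in all algebras. It is equivalent to a conjunction of clauses of the form
\[
p=1\ \longrightarrow\ (q_1=1\text{ or }\dots\text{ or }q_r=1),
\]
with closed terms $p,q_i$. Since the variety is closed under products, including the empty one, such a clause is valid iff $p=1\rightarrow q_i=1$ is valid for some $i$. Let $k=\min\Lambda$. The filter generated by $p\wedge\Box_kp$ is closed under every $\Box_m$, so it determines a congruence. Hence the last implication is valid iff $p\wedge\Box_kp\le q_i$ holds in all algebras. This can be decided, because $\GLP_\Lambda$ is decidable for recursively presented $\Lambda$ \cite{BFJ14}.
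\end{proof}

\end{document}
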